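\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\m}{\bm{m}}
\newcommand{\n}{\bm{n}}
\newcommand{\e}{\bm{e}}
\newcommand{\ez}{\hat{\bm{e}}_3}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hp}{\tfrac{\pi}{2}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arccot}{arccot}

\begin{document}

\title[Thresholds and Saddle Points for Spherical Ferromagnets]{Stability Thresholds and Saddle Points for Spherical Ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study spherical ferromagnets with easy-normal anisotropy of strength $\kappa>0$. Gustafson, Meinert and Melcher found two types of saddle points of degree zero. They conjectured that the first type is a saddle point for $\kappa>4$ and turns into the ground state for $\kappa\le4$. We prove that there are two different thresholds instead, $3<\kappa_c<4$ and $5<\kappa_*<20/3$. The configuration of first type is a local minimizer for $\kappa<\kappa_*$ and a saddle point of Morse index one for $\kappa>\kappa_*$. It is a global minimizer exactly for $\kappa\le\kappa_c$, and we classify the global minimizers for all $\kappa$. We also construct infinitely many saddle points of degree zero for every $\kappa>0$, and we bound the range in which the second type exists.
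\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper concerns the energy
\begin{equation}\label{eq:energy}
\E(\m)=\frac12\int_{\Sp}|\nabla\m|^2+\kappa\bigl(1-\langle\m,\bm\nu\rangle^2\bigr)\,\dd\sigma,\qquad \m\in H^1(\Sp,\Sp),
\end{equation}
of a thin spherical ferromagnet, a model due to Kravchuk et al.~\cite{kravchuk}. Here $\bm\nu(x)=x$ and $\kappa>0$. The energy is invariant under $\m\mapsto-\m$ and under the joint transformations $\m\mapsto R^{-1}\m(R\,\cdot)$, $R\in O(3)$. For $R\in SO(3)$ we call the resulting map a \emph{rotated copy} of $\m$. The mapping degree is denoted by $Q(\m)$. A \emph{saddle point} is a critical point that is neither a local minimizer nor a local maximizer in $H^1(\Sp,\Sp)$.

The fields $\pm\bm\nu$ are critical points of energy $4\pi$. Di~Fratta, Slastikov and Zarnescu \cite[Thm.~2]{dsz} proved that they are the only global minimizers for $\kappa\ge4$. Minimizers of degree zero exist for all $\kappa$ by Melcher and Sakellaris~\cite{ms}, and axisymmetric ones were studied by Schroeder~\cite{schroeder}. Saddle points were first constructed by Gustafson, Meinert and Melcher~\cite{gmm}, see also~\cite{meinert}. They are axisymmetric, that is,
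\begin{equation}\label{eq:axi}
\m=(\sin h(\theta)\cos\varphi,\ \sin h(\theta)\sin\varphi,\ \cos h(\theta))
\end{equation}
in spherical coordinates. An axisymmetric map with $\m(-x)=\m(x)$ is called \emph{hemispheric}. It has degree zero and is determined by its profile $h$ on $[0,\hp]$. We say that it is
\begin{itemize}
\item of \emph{first type} if $h(\hp)=0$ and $0\le h\le\theta$ on $[0,\hp]$,
\item of \emph{second type} if $h(\hp)=\pi$ and $\theta\le h\le\theta+\hp$ on $[0,\hp]$.
\end{itemize}
Up to the sign of $\m$, the first class is the one used in \cite{gmm}. The second contains the wedge $\theta\le h\le2\theta$ used there.

Theorem~1.1 of \cite{gmm} provides a saddle point of first type for all $\kappa>\kappa_0$, where $\kappa_0\geq4$ is not quantified. The authors report numerical evidence for $\kappa_0<6.7$ and conjecture that $\kappa_0=4$. We show that there is a sharp threshold, prove the numerical bound, and disprove the conjecture.

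\begin{theorem}\label{thm:first}
For every $\kappa>0$ there is exactly one critical point $\m_\kappa$ of first type. There exists $\kappa_*\in(5,\frac{20}{3})$ such that
\begin{enumerate}
\item[(i)] for $\kappa<\kappa_*$, $\m_\kappa$ is a local minimizer of $\E$ in $H^1(\Sp,\Sp)$, strict up to rotated copies;
\item[(ii)] for $\kappa>\kappa_*$, $\m_\kappa$ is a saddle point of Morse index one.
\end{enumerate}
\end{theorem}

The conjecture in \cite{gmm} further predicts that this configuration becomes the global minimizer for $\kappa\le4$. This transition does take place, but at a smaller value of $\kappa$.

\begin{theorem}\label{thm:global}
There exists $\kappa_c\in(3,4)$ such that the global minimizers of $\E$ in $H^1(\Sp,\Sp)$ are precisely the rotated copies of $\m_\kappa$ if $\kappa<\kappa_c$, the fields $\pm\bm\nu$ if $\kappa>\kappa_c$, and all of these if $\kappa=\kappa_c$.
\end{theorem}

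Theorem~1.2 of \cite{gmm} gives a further saddle point of degree zero for $\kappa>\kappa_1$, with an unspecified $\kappa_1\in(0,4)$. We remove the restriction on $\kappa$ and obtain infinitely many.

\begin{theorem}\label{thm:many}
For every $\kappa>0$ and every $d\in\mathbb Z\setminus\{0,-1\}$ there is a smooth saddle point $\n$ of $\E$ with $Q(\n)=0$ and
\[
8\pi|d|\le\E(\n)\le8\pi|d|+\tfrac{4\pi}{3}\kappa .
\]
In particular, for every $\kappa>0$ there are saddle points of degree zero with arbitrarily large energy.
\end{theorem}

These maps are not of second type. Indeed, that class contains no critical point when $\kappa$ is small.

\begin{theorem}\label{thm:second}
There exists $\kappa_1\in[\frac83,\frac{27}8]$ such that critical points of second type exist for $\kappa>\kappa_1$ and do not exist for $\kappa<\kappa_1$. Each of them is a saddle point.
\end{theorem}

\begin{remark}
We do not decide whether $\m_{\kappa_*}$ is a local minimizer, whether $\m_\kappa$ minimizes among maps of degree zero for $\kappa_c<\kappa<\kappa_*$, or whether axisymmetric saddle points exist for every $\kappa$. A non-rigorous computation, which is not used below, suggests $\kappa_c\approx3.35$ and $\kappa_*\approx6.05$.
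\end{remark}

For Theorem~\ref{thm:first} we reduce stability to the sign of one eigenvalue. The reduction uses Fourier modes and a ground state substitution, as in the work of Li and Melcher~\cite{lm} on planar skyrmions. The main point is that this eigenvalue has negative $\kappa$-derivative at each of its zeros.

Theorem~\ref{thm:global} rests on a calibration. We take the idea of calibrating a monotone profile by a weighted Jacobian and a divergence from the recent papers of Duan~\cite{duan}, Di~Fratta, Muratov, Simon and Slastikov~\cite{dmss}, and Li~\cite{li}. They treat planar skyrmions of fixed degree. On the sphere we build the calibration from the rotated copies of $\m_\kappa$. It then applies to all degrees at once, and it works exactly when $\E(\m_\kappa)\le4\pi$.

For Theorem~\ref{thm:many} we minimize on a hemisphere with prescribed degree and reflect. Compactness comes from the bubble insertion method of Brezis and Coron~\cite{bc} and Jost~\cite{jost}. See Kuwert~\cite{kuwert} for arbitrary degrees and \cite{ms,mss} for magnetic energies. Instability follows from a nodal domain argument, because the two hemispheres can be twisted against each other at no cost.

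\section{Preliminaries and Notation}

\subsection{General setting}
Critical points are the weak solutions of
\[
-\Delta\m-\kappa\langle\m,\bm\nu\rangle\bm\nu=\Lambda\m,\qquad\Lambda=|\nabla\m|^2-\kappa\langle\m,\bm\nu\rangle^2 .
\]
They are smooth, see \cite{helein} and \cite[Sec.~2.1]{gmm}. We also use that smooth maps are dense in the $H^1$ maps from a compact surface to $\Sp$, with or without constant boundary values~\cite{su,bc}. For a critical point $\m$ put
\[
\Hs(\bm v)=\int_{\Sp}|\nabla\bm v|^2-\kappa\langle\bm v,\bm\nu\rangle^2-\Lambda|\bm v|^2\,\dd\sigma .
\]
Since $2\langle\m,\n-\m\rangle=-|\n-\m|^2$, we have
\begin{equation}\label{eq:diff}
\E(\n)-\E(\m)=\tfrac12\Hs(\n-\m)\qquad\text{for all }\n\in H^1(\Sp,\Sp).
\end{equation}
The restriction of $\Hs$ to tangent fields $\bm\eta\perp\m$ is the second variation, and its index is the \emph{Morse index}. It is positive on rapidly oscillating fields. Hence every critical point of positive Morse index is a saddle point.

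\subsection{Axisymmetric maps}
We abbreviate
\[
s=\sin\theta,\qquad c=\cos\theta,\qquad\mu=\kappa-2,\qquad t=\log\tan\tfrac\theta2 .
\]
A prime denotes $\partial_\theta$, and $\partial_t=s\,\partial_\theta$, so that $s_t=sc$ and $c_t=-s^2$. Arguments of functions and intervals always refer to $\theta$. The map \eqref{eq:axi} is critical if and only if
\begin{equation}\label{eq:h}
h_{tt}=\sin h\cos h+\kappa s^2\sin(h-\theta)\cos(h-\theta).
\end{equation}
For the angle $w=\theta-h$ between $\m$ and $\bm\nu$ this reads
\begin{equation}\label{eq:w}
w_{tt}=(1+\mu s^2)\sin w\cos w+2sc\sin^2w .
\end{equation}
Let $\e_h=\partial\m/\partial h$ and $\e_\varphi=(-\sin\varphi,\cos\varphi,0)$. Inserting $\bm\eta=\eta_1\e_h+\eta_2\e_\varphi$ into $\Hs$ gives
\begin{equation}\label{eq:hess}
\Hs(\bm\eta)=\iint\eta_1L\eta_1+\eta_2\tilde L\eta_2+\eta_{1,\varphi}^2+\eta_{2,\varphi}^2+2\cos h\,(\eta_1\eta_{2,\varphi}-\eta_2\eta_{1,\varphi})\,\dd t\,\dd\varphi,
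\end{equation}
where $\tilde L=-\partial_t^2+\cos^2h-h_t^2+\kappa s^2\cos^2w$ and
\[
L=-\partial_t^2+V,\qquad V=\cos2h+\kappa s^2\cos2w=(1+\mu s^2)\cos2w+2sc\sin2w .
\]

\begin{lemma}\label{lem:id}
Let $w$ solve \eqref{eq:w} and set $p=w_t$, $a=w'$, $b=\sin w/s$. Then
\begin{align*}
Lp&=2s\sin w\,\bigl[(s^2-c^2)\sin w-\mu sc\cos w\bigr],&La&=2b\cos h-a,\\
\tilde L\sin w&=2sp\sin w,&\tilde Lb&=2a\cos h-b .
\end{align*}
\end{lemma}
\begin{proof}
The formula for $Lp$ is the $t$-derivative of \eqref{eq:w}. For $\tilde L\sin w$, insert \eqref{eq:w} into $(\sin w)_{tt}=w_{tt}\cos w-p^2\sin w$ and use $h_t=s-p$ and $\cos h=c\cos w+s\sin w$. The other two formulas follow from these by the rule $L(v/s)=(Lv+2cv_t-v)/s$, which also holds for $\tilde L$.
\end{proof}

\subsection{Comparison principle for profiles}
A \emph{subsolution} of \eqref{eq:h} or \eqref{eq:w} is a smooth function $v$ on $[0,\hp]$ with $v(0)=0$ for which the equation holds with ``$\ge$''. It is \emph{strict} if it is not a solution. Supersolutions are defined with ``$\le$''.

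\begin{lemma}\label{lem:comp}
Let $v_-$ be a subsolution and $v_+$ a supersolution.
\begin{enumerate}
\item[(a)] If $v_-\le v_+$, there is a solution between them with any prescribed value in $[v_-(\hp),v_+(\hp)]$ at $\hp$. If the corresponding $h$ has $h(\hp)\in\pi\mathbb Z$, it defines a hemispheric critical point.
\item[(b)] If $y=v_+-v_-\ge0$ and $y\not\equiv0$, then $y>0$ on $(0,\hp)$ and $y'(0)>0$. Moreover $y'(\hp)<0$ if $y(\hp)=0$.
\item[(c)] Let $v_-(\hp)=v_+(\hp)$. If one of the two functions is deformed continuously in $C^1$ through strict sub- or supersolutions, respectively, with fixed boundary values, then the inequality $v_-\le v_+$ persists.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Apply the method of sub- and supersolutions on $[\frac1j,\hp]$ and let $j\to\infty$. The limit satisfies $v=O(e^t)$ and $v_{tt}=O(e^t)$, so $v'$ is bounded. Thus \eqref{eq:axi} is a Lipschitz weak solution, and it is smooth. Equation \eqref{eq:h} is invariant under odd reflection about $(\hp,k\pi)$ for $k\in\mathbb Z$.

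(b) We have $y_{tt}\le(1+\kappa s^2)y$. Away from the pole the claims are the strong maximum principle and Hopf's lemma. The inequality is equivalent to $(s^3(y/s)')'\le(\kappa+2)s^3(y/s)$. If $y'(0)=0$, integration gives $y/s\le C\theta^2\max_{[0,\theta]}(y/s)$, so $y=0$ near $0$. This is a contradiction.

(c) The set of parameters for which $v_-\le v_+$ is closed, and it is open by (b).
\end{proof}

\section{Saddle Points of First Type}

\subsection{The profile}

\begin{proposition}\label{prop:unique}
For every $\kappa>0$ there is exactly one critical point of first type. It satisfies $0<w<\theta$ on $(0,\hp)$, $0<w'(0)<1$ and $w'(\hp)>1$. If $w_-$ is a subsolution of \eqref{eq:w} with $0\le w_-<\hp$ on $[0,\hp)$, $w_-(\hp)=\hp$ and $w_-'(\hp)>0$, then $w_-\le w$.
\end{proposition}
\begin{proof}
The function $0$ solves \eqref{eq:w}, and $\theta$ is a strict supersolution. So existence and the strict inequalities follow from Lemma~\ref{lem:comp}. For $l=\log\tan w$ the equation becomes
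\begin{equation}\label{eq:l}
l_{tt}=1+\mu s^2+2sc\tan w-l_t^2\cos2w .
\end{equation}
For fixed $l_t$ the right-hand side is strictly increasing in $w\in(0,\hp)$. Hence $\arctan(\tau\tan w)$ is a strict supersolution for $\tau>1$. It lies above $w_-$ for large $\tau$, and therefore for all $\tau>1$ by Lemma~\ref{lem:comp}(c). This gives $w_-\le w$, and uniqueness follows.
\end{proof}

From now on $h$, $w$, $p$, $a$, $b$ belong to $\m_\kappa$. We set $\alpha=a(0)=b(0)$ and
\[
q=\frac ab=\frac{p}{\sin w},\qquad\xi=\frac{\tan w}{\tan\theta},\qquad\tan\frac w2=e^{-Y}\tan\frac\theta2 .
\]
The functions $a$, $b$, $q$ and $\cos h$ are smooth and even about $0$ and $\hp$. We have $q(0)=1$ and $\cos h>0$. From the definitions,
\begin{equation}\label{eq:Y}
Y_t=1-q,\qquad b=\frac1{\cosh Y+c\sinh Y},\qquad\cos w=b\,(c\cosh Y+\sinh Y),
\end{equation}
and $Y(\hp)=0$. Since $w_{tt}=(q_t+q^2\cos w)\sin w$, equation \eqref{eq:w} is equivalent to
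\begin{equation}\label{eq:q}
q_t=(1+\mu s^2-q^2)\cos w+2sc\sin w .
\end{equation}

\begin{lemma}\label{lem:basic}
On $(0,\hp)$ we have $0<\mu+2\xi<\kappa$ and $1<q^2<1+\kappa s^2$. Moreover $q>0$, and $b$ increases strictly from $\alpha$ to $1$.
\end{lemma}
\begin{proof}
Clearly $0<\xi<1$. For $\kappa<2$ let $w_-=\arctan((1-\frac\kappa2)\tan\theta)$. Here $l_t=1/c$, so by \eqref{eq:l} the inequality $\cos2w_->\cos2\theta$ shows that $w_-$ is a strict subsolution. Hence $\xi>1-\frac\kappa2$. This proves the first claim for all $\kappa$.

Now $w_{tt}=(1+(\mu+2\xi)s^2)\sin w\cos w>0$, so $p>0$, and
\[
(p^2-\sin^2w)_t=(\mu+2\xi)s^2\,(\sin^2w)_t .
\]
Integration from the pole gives the bounds for $q$. Finally $b_t/b=q\cos w-c>0$.
\end{proof}

The operator $s^{-2}L$ is a Schr\"odinger operator on $\Sp$ with smooth potential, acting on functions $g(\theta)e^{i\varphi}$. Its eigenvalues are simple, and its eigenfunctions are alternately even and odd about $\hp$. Let $\lambda=\lambda(\kappa)$ be the lowest eigenvalue. Its eigenfunction $g$ can be chosen such that $g/s$ is smooth and positive on $[0,\pi]$. A dot denotes $\partial_\kappa$.

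\begin{lemma}\label{lem:mono}
The second eigenvalue of $s^{-2}L$ is positive, and $\m_\kappa$ and $\lambda$ depend smoothly on $\kappa$. On $(0,\hp)$ we have $\dot h\ge0$ and $\dot q>0$.
\end{lemma}
\begin{proof}
A computation with \eqref{eq:w} gives
\begin{align*}
L(s\cos w)={}&s\cos w\,\bigl[p^2-\sin^2w+s^2(\kappa\cos^2w+2\sin^2w)\bigr]\\
&+2sc\sin w\,\bigl[p+s(1+\cos^2w)\bigr].
\end{align*}
Using $p\ge\sin w$, $s\ge\sin w$ and $\kappa+2\xi>2$, we find on $(0,\hp)$
\[
L(s\cos w)\ge s^2\sin w\cos w\,(\kappa\cos^2w+2\sin^2w+2\xi)>2s^2\sin w\cos w .
\]
So $L$ has a positive strict supersolution on $(0,\hp)$. It is therefore positive definite on functions that are odd about $\hp$, and it obeys the maximum principle on $(0,\hp)$ with Dirichlet conditions. The implicit function theorem continues $\m_\kappa$ smoothly among hemispheric maps. The continuation is of first type by the strict inequalities in Proposition~\ref{prop:unique}.

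Differentiating \eqref{eq:w} gives $L\dot h=s^2\sin w\cos w$, hence $0\le2\dot h\le s\cos w$. Differentiating \eqref{eq:q} and using $1+\mu s^2-q^2>-2s^2$ gives
\begin{align*}
\frac{(\dot q\sin^2w)_t}{\sin^2w}&=s^2\cos w+\dot h\,\bigl[(1+\mu s^2-q^2)\sin w-2sc\cos w\bigr]\\
&\ge s\,(s\cos w-2\dot h\cos h)>0 .
\end{align*}
Integration from the pole shows that $\dot q>0$.
\end{proof}

\subsection{Reduction to one eigenvalue}

\begin{proposition}\label{prop:reduce}
If $\lambda<0$, then $\m_\kappa$ has Morse index one. If $\lambda>0$, then $\m_\kappa$ is a local minimizer, strict up to rotated copies.
\end{proposition}
\begin{proof}
Let $\bm\eta$ be a smooth tangent field and write $\eta_j=\sum_k\eta_j^k(t)e^{ik\varphi}$. The form \eqref{eq:hess} splits into a sum over $k$. The coupling term of the $k$-th mode is at least $-4|k|\cos h\,|\eta_1^k||\eta_2^k|$. By Lemma~\ref{lem:id} we have $La/a=2q^{-1}\cos h-1$ and $\tilde Lb/b=2q\cos h-1$. Integrating by parts, we see that a mode $k\ne0$ contributes at least $2\pi$ times
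\begin{align*}
\int_{\mathbb R}&a^2\bigl|(\eta_1^k/a)_t\bigr|^2+b^2\bigl|(\eta_2^k/b)_t\bigr|^2+\frac{2\cos h}q\bigl(|\eta_1^k|-q|\eta_2^k|\bigr)^2\\
&+(|k|-1)^2\bigl(|\eta_1^k|^2+|\eta_2^k|^2\bigr)\,\dd t .
\end{align*}
Thus the modes $|k|\ge2$ are positive and the modes $|k|=1$ are nonnegative. A null vector with $|k|=1$ has $(\eta_1^1,\eta_2^1)=(C_1a,C_2b)$ with $|C_1|=|C_2|$, and equality in the coupling estimate fixes $C_2/C_1$. So the null space of these modes has real dimension at most two. It is therefore spanned by the two fields that arise from tilting the axis of $\m_\kappa$.

The mode $k=0$ decouples. Its second component is positive, because $\sin w>0$ and $\tilde L\sin w>0$ on $(0,\pi)$. Its first component is the form of $L$. With Lemma~\ref{lem:mono} this proves the claim for $\lambda<0$.

Let $\lambda>0$. Then the second variation is nonnegative, and its kernel is spanned by the tilts. Suppose that $\n_j\to\m_\kappa$ in $H^1$, that $\E(\n_j)\le\E(\m_\kappa)$, and that no $\n_j$ is a rotated copy. After a small rotation, $\m_\kappa$ is the copy closest to $\n_j$ in $L^2$. Then $\bm v_j=\n_j-\m_\kappa$ is $L^2$-orthogonal to the kernel. A subsequence of $\bm v_j/\|\bm v_j\|_{H^1}$ has a weak limit $\bm v$, which is tangent because $2\langle\bm v_j,\m_\kappa\rangle=-|\bm v_j|^2$. By \eqref{eq:diff} we have $\Hs(\bm v)\le0$, so $\bm v=0$. But then $\Hs(\bm v_j)/\|\bm v_j\|_{H^1}^2\to1$, which contradicts \eqref{eq:diff}.
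\end{proof}

\subsection{Estimates for $\kappa\ge5$}

\begin{lemma}\label{lem:K}
Let $\kappa\ge5$ and $\beta=\sqrt{\kappa-1}-1$. Then $q^2<1+\mu s^2$ on $(0,\hp)$. If $\beta\le\sqrt2$, then also $Y\le\beta c$ there.
\end{lemma}
\begin{proof}
Note that $\beta\ge1$ and $\mu=\beta^2+2\beta$. The function $K=(1+\mu s^2-q^2)\sin^2w$ vanishes at the pole and satisfies
\[
K_t=2s^2c\sin^2w\,(\mu-2a).
\]
It increases near the pole, since $\alpha<1$. If $\beta>\sqrt2$, then $a\le q\le1+\beta<\mu/2$ as long as $K\ge0$, so $K$ keeps increasing.

Let $\beta\le\sqrt2$, and define $w_-$ by taking $Y=\beta c$, so that $q=1+\beta s^2$. By \eqref{eq:Y} and \eqref{eq:q}, $w_-$ is a subsolution if and only if $2\beta c\ge\beta^2c^2\cos w_-+2c\sin w_-/s$, that is,
\[
(2\beta-Y^2)\cosh Y+(2-\beta)Y\sinh Y\ge2 .
\]
This holds, because $Y^2\le2$ and the left-hand side is at least
\[
(2\beta-Y^2)(1+\tfrac12Y^2)+(2-\beta)Y^2=2\beta+Y^2(1-\tfrac12Y^2).
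\]
By Proposition~\ref{prop:unique} the solution satisfies $w\geq w_-$, that is, $Y\le\beta c$. Comparing slopes at $\hp$ gives $q(\hp)\le1+\beta$, which means $K(\hp)\ge0$. Next, $q<1+\frac\kappa2s^2\le1+\mu s^2$ implies
\[
\frac{a_t}a=\frac{1+(\mu+2\xi)s^2}{q}\cos w-c>0 .
\]
So $K_t$ changes sign at most once, from $+$ to $-$. Hence $K>0$ on $(0,\hp)$.
\end{proof}

The key quantity is
\[
f=q-2\cos h,\qquad\text{for which}\quad La=-bf\quad\text{and}\quad f(0)=-1 .
\]

\begin{lemma}\label{lem:f}
If $\kappa\le5$, then $f<0$ on $(0,\hp)$. If $\kappa\ge5$, then $f_t>0$ at every zero of $f$ in $(0,\hp)$.
\end{lemma}
\begin{proof}
Let $\kappa\ge5$ and $\rho=\cos w/c$. Lemma~\ref{lem:K} gives $-(\cos w)'=a\sin w\le\sqrt{\kappa-1}\,s$, and so $\rho^2\le\kappa-1$. From \eqref{eq:q} and $\sin h=sc(\rho-b)$ we get
\[
\frac{f_t}{\cos w}=1+\kappa s^2-q^2-2qs^2b\Bigl(1-\frac b\rho\Bigr).
\]
Suppose first that $\rho\le2$ and $q\le2$. Then $b(1-b/\rho)\le\rho/4\le\frac12$, so $f_t/\cos w\ge1+\mu s^2-q^2>0$. For $\kappa=5$ this applies everywhere, and $f(\hp)\le0$. Thus $f<0$ for $\kappa=5$. Since $\dot f>0$ by Lemma~\ref{lem:mono}, the same holds for $\kappa<5$.

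It remains to treat a zero of $f$ at which $\rho>2$. There $q\le2$ and $q^2=4-4\sin^2h$. The identity $\rho^2c^2+b^2s^2=1$ yields
\begin{gather*}
1+\kappa s^2\ge1+(1+\rho^2)s^2=\rho^2+s^2(1+b^2),\\
\sin^2h=s^2(1-b^2)\frac{\rho-b}{\rho+b}\ge\frac{s^2(1-b^2)}3 .
\end{gather*}
Together with $4b^2/\rho\ge2b^2-(\rho-2)$ this gives
\begin{align*}
\frac{f_t}{\cos w}&\ge\rho^2-4+s^2\Bigl[1+b^2+\tfrac43(1-b^2)-4b+\frac{4b^2}\rho\Bigr]\\
&\ge(\rho-2)(\rho+1)+\tfrac13s^2(1-b)(7-5b)>0 .\qedhere
\end{align*}
\end{proof}

\subsection{The threshold. Proof of Theorem~\ref{thm:first}}
Put
\[
\delta=\frac{a_t}a=\frac{q_t}q+q\cos w-c,\qquad r=\frac{g_t}g-\delta .
\]
Since $La=-bf$, we have $V=\delta_t+\delta^2-f/q$. Therefore
\begin{equation}\label{eq:riccati}
r_t=-\frac fq-\lambda s^2-r^2-2\delta r,\qquad r(0)=1,\qquad r(\hp)=0 .
\end{equation}

\begin{proposition}\label{prop:cross}
We have $\lambda(\kappa)>0$ for $\kappa\le5$, and $\dot\lambda(\kappa)<0$ whenever $\lambda(\kappa)=0$.
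\end{proposition}
\begin{proof}
All integrals are over $t<0$. The Wronskians $ag_t-ga_t=agr$ and $pg_t-gp_t=pg(r-c)$ vanish at the pole and at the equator. They satisfy
\[
(agr)_t=-bfg-\lambda s^2ag,\qquad\bigl(pg(r-c)\bigr)_t=g\,Lp-\lambda s^2pg .
\]
For $\kappa\le5$, integrating the first identity gives $\lambda>0$ by Lemma~\ref{lem:f}.

Now let $\lambda=0$, so that $\kappa>5$. By Lemma~\ref{lem:f}, $f$ changes sign at most once, from $-$ to $+$. The same is true for $Lp$, which has the sign of $(\tan\theta-\cot\theta)\tan w-\mu$. The first Wronskian is therefore nonnegative and the second nonpositive, which means
\begin{equation}\label{eq:rbound}
0\le r\le c\le q\cos w .
\end{equation}
We differentiate the eigenvalue and integrate by parts, using $\dot\delta(\hp)=0$:
\[
\dot\lambda\int s^2g^2\,\dd t=\int\dot Vg^2\,\dd t=-\int g^2\bigl[\partial_\kappa(f/q)+2r\dot\delta\bigr]\,\dd t .
\]
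Here
\[
\partial_\kappa(f/q)=\frac{2\dot q\cos h}{q^2}+\frac{2\dot h\sin h}q,\qquad\dot\delta=\Bigl(\frac{\dot q}q\Bigr)_t+\dot q\cos w+q\dot h\sin w .
\]
By \eqref{eq:riccati} we have $(g^2r)_t=g^2(r^2-f/q)$. One more integration by parts removes $(\dot q/q)_t$ and leads to
\begin{align*}
\dot\lambda\int s^2g^2\,\dd t=-2\int g^2\Bigl\{&\frac{\dot q}q\Bigl[1-\frac{\cos h}q+r(q\cos w-r)\Bigr]\\
&+\dot h\Bigl[\frac{\sin h}q+qr\sin w\Bigr]\Bigr\}\,\dd t .
\end{align*}
The integrand is positive by \eqref{eq:rbound} and Lemmas~\ref{lem:basic} and~\ref{lem:mono}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
Existence and uniqueness are contained in Proposition~\ref{prop:unique}. In Appendix~\ref{app} we show that $\lambda(\frac{20}3)<0$. By Proposition~\ref{prop:cross}, $\lambda$ then has exactly one zero $\kappa_*$. This zero lies in $(5,\frac{20}3)$, and $\lambda$ is positive before it and negative after it. Proposition~\ref{prop:reduce} completes the proof.
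\end{proof}

\section{Global Minimizers}

\subsection{A calibration}
For $\e\in\Sp$ let $\bm M(\cdot,\e)$ be the rotated copy of $\m_\kappa$ with $\ez$ replaced by $\e$. The map $\bm M$ is smooth. If $\theta$ is the angle between $x$ and $\e$, then $\bm M(x,\e)$ lies on the geodesic from $x$ towards $\e$, at distance $w(\theta)$ from $x$. Hence $\bm M(x,\cdot)$ is a diffeomorphism of $\Sp$ with principal stretches $a$ and $b$. Every $\n\in H^1(\Sp,\Sp)$ can thus be written as
\[
\n(x)=\bm M(x,\e(x))\quad\text{with a unique }\e\in H^1(\Sp,\Sp).
\]
In this section $\theta(x)$ denotes the angle between $x$ and $\e(x)$. Let
\[
\ell=\frac12\Bigl(h'^2+\frac{\sin^2h}{s^2}+\kappa\sin^2w\Bigr),\qquad\bar\ell=\frac{\E(\m_\kappa)}{4\pi}
\]
be the energy density of $\m_\kappa$ and its mean.

\begin{proposition}\label{prop:cal}
For all $\kappa>0$ and $\n\in H^1(\Sp,\Sp)$,
\begin{equation}\label{eq:cal}
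\E(\n)-\E(\m_\kappa)\ge\frac12\int_{\Sp}\bigl(1-\bar\ell+b(\theta)^2-\alpha^2\bigr)|\nabla\e|^2\,\dd\sigma .
\end{equation}
\end{proposition}
\begin{proof}
By density we may assume that $\n$ is smooth. Consider a point with $\e(x)\ne\pm x$ and rotate so that $\e(x)=\ez$. We use the frame $(\e_\theta,\e_\varphi)$ at $x$, the frame $(\e_h,\e_\varphi)$ at $\n(x)$, and the frame $((\cos\varphi,\sin\varphi,0),\e_\varphi)$ at $\e(x)$. Let $B$ be the matrix of $\dd\e$. Then $\dd\n$ has the matrix $\diag(h',\sin h/s)+\diag(a,b)B$. So the energy density of $\n$ equals
\begin{equation}\label{eq:dens}
\ell+ah'B_{11}+\frac{b\sin h}sB_{22}+\frac12|\diag(a,b)B|^2 .
\end{equation}
Let $\omega_1=\langle\e\times x,\dd x\rangle$ and $\omega_2=\langle\e\times x,\dd\e\rangle$. In the coframe at $x$,
\begin{gather*}
\omega_1=s\,(0,1),\qquad\omega_2=s\,(B_{21},B_{22}),\qquad\dd\theta=(1-B_{11},-B_{12}),\\
\dd\omega_1=(2c-cB_{11}-B_{22})\,\dd\sigma,\qquad\dd\omega_2=(B_{11}+cB_{22}-2c\det B)\,\dd\sigma .
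\end{gather*}
For functions $F(\theta)$ and $G(\theta)$, the form $\dd(F\omega_1+G\omega_2)$ therefore has the density
\begin{equation}\label{eq:null}
(sF'+2cF)+(G-sF'-cF)B_{11}+\bigl((sG)'-F\bigr)B_{22}-(sG'+2cG)\det B .
\end{equation}
We choose
\[
F=\frac1{s^2}\int_0^\theta(\ell-\bar\ell)s\,\dd\theta,\qquad G=ah'+\ell-\bar\ell-cF,\qquad\Gamma=-(sG'+2cG).
\]
These are smooth functions of $c=\langle x,\e\rangle\in[-1,1]$, because $\ell-\bar\ell$ has mean zero. The first two coefficients in \eqref{eq:null} are $\ell-\bar\ell$ and $ah'$. For the third we use $(scF)'=c(\ell-\bar\ell)-F$ and \eqref{eq:h} to find
\[
(sG)'-F=(sah')'+s\ell'=\frac{\sin h\cos h}s-\frac{c\sin^2h}{s^2}=\frac{b\sin h}s .
\]
We subtract \eqref{eq:null} from \eqref{eq:dens}. The resulting identity extends to the points with $\e(x)=\pm x$ by continuity in $(x,\e,\dd\e)$. Stokes' theorem gives
\begin{equation}\label{eq:exact}
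\E(\n)-\E(\m_\kappa)=\int_{\Sp}\frac12|\diag(a,b)B|^2-\Gamma(\theta)\det B\,\dd\sigma .
\end{equation}

It remains to bound $\Gamma$. Differentiating $\Gamma=-F-cG-b\sin h/s$ and using the formulas for the coefficients gives
\[
s\Gamma'=ah'-(b\sin h)'=2ab\cos h-a^2-b^2\le0 .
\]
About $\hp$, the function $F$ is odd and $G$ is even, so $\Gamma$ is odd. Hence $|\Gamma|\le\Gamma(0)$. The choice $\n=\bm\nu$, that is $\e(x)=x$, in \eqref{eq:exact} shows that $\Gamma(0)=\alpha^2-1+\bar\ell$. Now \eqref{eq:cal} follows from $a\ge b$ and $|\det B|\le\frac12|B|^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:global}}
As $\m_\kappa$ is critical, $\partial_\kappa\bar\ell=\frac1{8\pi}\int\sin^2w\,\dd\sigma>0$. By Lemma~\ref{lem:basic} and \eqref{eq:Y} we have $0\le Y\le\kappa c/2$ on $[0,\hp]$. So $a,b\to1$ uniformly and $\bar\ell\to0$ as $\kappa\to0$. For $\kappa=4$ the only global minimizers are $\pm\bm\nu$ by \cite[Thm.~2]{dsz}, so $\bar\ell>1$. Thus there is a unique $\kappa_c\in(0,4)$ with $\bar\ell=1$.

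Recall that $b>\alpha$ on $(0,\pi)$. For $\kappa<\kappa_c$, estimate \eqref{eq:cal} shows that $\m_\kappa$ is a global minimizer and that every minimizer has constant $\e$.

For $\kappa=\kappa_c$ the minimal energy is $4\pi$. A minimizer is smooth, and its field $\e$ is locally constant on the open set $\{\e(x)\ne\pm x\}$. If this set is empty, then $\n=\pm\bm\nu$. Otherwise $\e=\e_0$ on one of its components. The boundary of this component lies in $\{\pm\e_0\}$, so $\e\equiv\e_0$. Constant maps are not critical and have energy $4\pi\kappa/3$. Hence $4\pi\kappa_c/3>4\pi$, that is, $\kappa_c>3$.

Finally, increasing $\kappa$ beyond $\kappa_c$ strictly increases the energy of every map other than $\pm\bm\nu$. \qed

\section{Saddle Points for All $\kappa$}

\subsection{Minimizers on a hemisphere}
Let $\Sp_+$ be the upper hemisphere and let $\E_+$ be the energy \eqref{eq:energy} on $\Sp_+$. Consider the maps $\n\in H^1(\Sp_+,\Sp)$ with trace $\ez$ on the equator. They have a degree $d(\n)=\frac1{4\pi}\int_{\Sp_+}\n^*\dd\sigma\in\mathbb Z$, and we set
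\[
I_d=\inf\{\E_+(\n):d(\n)=d\}.
\]
We extend each such map to $\Sp$ by $\n(x)=-P\n(Px)$, where $P=\diag(1,1,-1)$. The extension has $Q=0$ and $\E=2\E_+$.

If $\n$ attains $I_d$, then its extension is a critical point, and hence smooth. Indeed, consider test fields with $\bm\psi(x)=\pm P\bm\psi(Px)$. For the sign $+$ the first variation vanishes by symmetry. For the sign $-$ the field is parallel to $\ez$ on the equator, so $(\n+\varepsilon\bm\psi)/|\n+\varepsilon\bm\psi|$ is a competitor.

\begin{lemma}\label{lem:bubble}
We have $I_{d\pm1}\le I_d+4\pi$. The inequality is strict if $I_d$ is attained.
\end{lemma}
\begin{proof}
We treat $d+1$. The other case follows by exchanging $z$ and $\bar z$. Let $\n$ be smooth with degree $d$. Choose oriented stereographic coordinates $z$ and $u$, centered at an interior point and at its image. In these coordinates the functional $J=\E_+-4\pi d(\cdot)$ has the density
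\[
\frac{8|u_{\bar z}|^2}{(1+|u|^2)^2}+W(z,u),
\]
where $W$ and $\nabla_uW$ are bounded. Let $\chi$ be a cutoff function with small support that equals $1$ near $0$. For $\gamma\in\mathbb C\setminus\{0\}$ put $v=\gamma\chi/z$. For $\varepsilon>0$ the function $u+\varepsilon v$ defines a smooth map $\n_\varepsilon$ of degree $d+1$, because it has one additional simple pole.

We have $v\in L^1$, and the pointwise derivative $v_{\bar z}=\gamma\chi_{\bar z}/z$ is bounded. By dominated convergence, $J(\n_\varepsilon)=J(\n)+\varepsilon J_1+o(\varepsilon)$, where $J_1$ is the first variation formula evaluated on this pair $(v,v_{\bar z})$. With the density of smooth maps, this proves the first claim.

Now let $\n$ attain $I_d$. It is not holomorphic. Otherwise it would be constant, as it is constant on the boundary, and constant maps are not critical. So we can arrange that $u_{\bar z}(0)\ne0$, and we take $\gamma=u_{\bar z}(0)$. The distributional $\bar z$-derivative of $v$ is $\gamma\chi_{\bar z}/z+\pi\gamma\delta_0$. Since $u$ is a smooth solution of the Euler--Lagrange equation of $J$, the first variation vanishes when the Dirac term is included. Therefore $J_1=-16\pi|\gamma|^2<0$, and $I_{d+1}<I_d+4\pi$.
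\end{proof}

\begin{proposition}\label{prop:attain}
For every $d\in\mathbb Z$ the infimum $I_d$ is attained, and $4\pi|d|\le I_d\le4\pi|d|+\frac{2\pi}3\kappa$.
\end{proposition}
\begin{proof}
In a conformal chart,
\[
\tfrac12|\nabla\n|^2\mp\langle\n,\partial_1\n\times\partial_2\n\rangle=\tfrac12|\partial_1\n\pm\n\times\partial_2\n|^2 .
\]
Hence both functionals $\E_+\mp4\pi d(\cdot)$ are nonnegative and weakly lower semicontinuous. The bounds follow from this, Lemma~\ref{lem:bubble} and $\E_+(\ez)=2\pi\kappa/3$.

Let $\n$ be a weak limit of a minimizing sequence for $I_d$, and let $d'=d(\n)$. Then
\[
\E_+(\n)+4\pi|d-d'|\le I_d\le I_{d'}+4\pi|d-d'| .
\]
So $\n$ attains $I_{d'}$, and equality holds throughout. If $d'\ne d$, this contradicts the strict inequality in Lemma~\ref{lem:bubble}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:many}}
Let $\n$ be the extension of a minimizer for $I_d$. It is a smooth critical point with $Q(\n)=0$ and the stated energy. Suppose that its second variation is nonnegative.

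Joint rotations about $\ez$ generate the Jacobi field $\bm\eta=\partial_\varphi\n-\ez\times\n$, which vanishes on the equator. Let $\bm\eta_+$ equal $\bm\eta$ on $\Sp_+$ and zero elsewhere. Then $\bm\eta_+\in H^1$, and integration by parts gives $\Hs(\bm\eta_+)=0$. So $\bm\eta_+$ lies in the kernel of the second variation. It is thus smooth and satisfies $|\Delta\bm\eta_+|\le C(|\nabla\bm\eta_+|+|\bm\eta_+|)$. By unique continuation~\cite{aronszajn}, a solution of this inequality that vanishes on an open set vanishes identically. Hence $\partial_\varphi\n=\ez\times\n$ on $\Sp_+$.

It follows that $\n(\ez)=\pm\ez$ and $\n^*\dd\sigma=-\partial_\theta n_3\,\dd\theta\,\dd\varphi$. Consequently
\[
d=\tfrac12\bigl(n_3(\ez)-1\bigr)\in\{0,-1\}.
\]
For every other $d$ the Morse index is positive, and $\n$ is a saddle point. \qed

\section{Saddle Points of Second Type}

\subsection{Explicit barriers}
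For $\tau>0$ let $h_\tau=2\arccot(\tau\cot\theta)$, so that $h_\tau(0)=0$ and $h_\tau(\hp)=\pi$. The profile $h_1=2\theta$ is the exact solution for $\kappa=4$ found in \cite{gmm}. Put $D=\tau^2c^2+s^2$ and $X=(1-\tau)^2s^2$. From $e^{ih_\tau}=(\tau c+is)^2/D$ we get
\begin{equation}\label{eq:angle}
\cos(h_\tau-\theta)=\frac{c\,(\tau^2-X)}D,\qquad\sin(h_\tau-\theta)=\frac{s\,(2\tau-\tau^2+X)}D .
\end{equation}
Moreover $(h_\tau)_{tt}-\sin h_\tau\cos h_\tau=4\tau^3s^3c/D^2$. So for $h_\tau$ the left-hand side of \eqref{eq:h} minus the right-hand side equals
\begin{equation}\label{eq:defect}
\frac{s^3c}{D^2}\,(4\tau^3-\kappa\Pi),\qquad\Pi=\tau^2-(X+\tau-\tau^2)^2 .
\end{equation}
We always have $\Pi\le\tau^2$. For $\tau\le1$ we have $2\tau-1\le\Pi\le\tau^3(2-\tau)$.

\subsection{Proof of Theorem~\ref{thm:second}}
A profile of second type that solves \eqref{eq:h} is a supersolution for every larger $\kappa$, and $\theta$ is always a solution. By Lemma~\ref{lem:comp}(a), existence for one value of $\kappa$ implies existence for all larger values. Let $\kappa_1$ be the infimum of these values.

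By \eqref{eq:angle} and \eqref{eq:defect}, $h_{3/4}$ is of second type and is a supersolution for $\kappa\ge\frac{27}8$. Hence $\kappa_1\le\frac{27}8$.

Let $\kappa<\frac83$ and choose $\tau_0\in(0,\frac12)$ with $\kappa(2-\tau_0)<4$. Then $h_\tau$ is a strict subsolution for all $\tau\ge\tau_0$. A solution $h$ of second type would lie above $h_\tau$ for large $\tau$, and hence above $h_{\tau_0}$ by Lemma~\ref{lem:comp}(c). But $h_{\tau_0}>\theta+\hp$ near $\hp$ by \eqref{eq:angle}. This contradiction shows that $\kappa_1\ge\frac83$.

Finally, let $h$ be a solution of second type, so that $0\le-w\le\hp$ on $[0,\hp]$. By \eqref{eq:hess}, Lemma~\ref{lem:id} and an integration by parts,
\[
\Hs(\sin w\,\e_\varphi)=8\pi\int_0^{\pi/2}sw'\sin^2w\,\dd\theta=-8\pi\int_0^{\pi/2}c\int_{-w(\theta)}^{\pi/2}\sin^2y\,\dd y\,\dd\theta<0 .
\]
Thus the Morse index is positive. \qed

\appendix
\section{Instability at $\kappa=20/3$}\label{app}

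We prove that $\lambda(\frac{20}3)<0$. We work on $(0,\hp]$ with $\mu=\frac{14}3$ and write $z=c^2$. All decimal numbers are exact. Lemma~\ref{lem:K} gives $0\le Y\le1.4c$. By convexity, $\cosh Y\le1+1.2z$ and $\sinh Y\le2c$.

\emph{Step 1: a lower bound for $q$.} Let $\zeta=(q-1)/s^2>0$. By \eqref{eq:q},
\[
\zeta_t=(\mu-2\zeta-s^2\zeta^2)\cos w+2c\,(b-\zeta).
\]
Wherever $\zeta\le\frac54$, we have $\mu-2\zeta-s^2\zeta^2\ge0.6+1.5z$. At such points \eqref{eq:Y} gives
\begin{align*}
\frac{\zeta_t}{cb}&\ge2-(1.9-1.5z)\cosh Y-(z-0.6)\frac{\sinh Y}c\\
&\ge0.1-0.78z+1.8z^2-2\max\{z-0.6,0\}\ge0.01 .
\end{align*}
If $\zeta\le\frac54$ at some $t<0$, then $\zeta\to-\infty$ as $t\to-\infty$, which is impossible. Hence
\[
q\ge\bar q:=\tfrac94-\tfrac54z,\qquad Y\ge\tfrac54c .
\]

\emph{Step 2: bounds for the angles.} Let $y=\tanh(Y/2)$. Then $y\ge c\tanh\frac58\ge0.55c$. By \eqref{eq:Y},
\[
\cos w-c=\frac{2ys^2}{1+y^2+2cy},\qquad1-\cos h=\frac{2y^2s^2}{1+y^2+2cy}.
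\]
Both expressions increase with $y\in[0,1]$. Since $(5-3z)(1+1.4025z)\le6$, we obtain
\[
\cos w\ge c\,(1+1.1\psi),\qquad\cos h\le1-0.605\,z\psi,\qquad\psi:=\tfrac16(1-z)(5-3z).
\]

\emph{Step 3: a barrier.} Let $S=c\,(0.55+z)$. We claim that
\[
\Sigma:=S_t+2S(q\cos w-c)+\frac{S^2}{q^2}+qf>0 .
\]
We first use the tangent line bound $q^{-2}\ge\frac43-\frac{16}{27}q$. The resulting expression is increasing in $q\ge1$, because $S\le1.55\cos w$. So we may replace $q$ by $\bar q$. Since $\frac43-\frac{16}{27}\bar q\ge0.74z$, Step~2 gives
\begin{align*}
\Sigma\ge{}&-(1-z)(0.55+3z)+2z(0.55+z)(\bar q-1)+0.74z^2(0.55+z)^2\\
&+\bar q(\bar q-2)+2.2\,\bar q\psi z(1.1+z)\\
\ge{}&0.0125+z\,(0.33+0.25z-3.83z^2+5.36z^3-1.38z^4).
\end{align*}
In the last line we expanded and rounded each coefficient down. On $[0,1]$ the quartic is at least $(z-0.55)^2(0.81+3.84z-1.38z^2)+0.06$, which is positive. This proves the claim.

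\emph{Step 4: comparison.} Suppose that $\lambda\ge0$. By \eqref{eq:riccati}, the function $T=q^2r$ satisfies
\[
T_t+2T(q\cos w-c)+\frac{T^2}{q^2}+qf=-\lambda s^2q^2\le0 .
\]
At the pole we have $T=1<1.55=S$, and at the equator $T=S=0$. At the first point where $T=S$ we have $T_t\ge S_t$. This gives $\Sigma\le0$ there, a contradiction. \qed

\end{document}
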